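\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\I}[1]{\mathbf{1}_{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Binary search trees with dependent keys and arrival times]{On the height of binary search trees with dependent keys and arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Draw $n$ independent pairs, each consisting of an arrival time and a key, from a distribution with continuous marginals, and insert the keys into a binary search tree in order of arrival. If time and key are independent, the height is asymptotic to $c^*\log n$ with $c^*=4.31\ldots$ Corsini, Dubach and F\'eray conjectured that no dependence between time and key can lower this constant. We prove their conjecture, uniformly in the distribution and with a stretched exponential error probability. We also show that independence is optimal for the expected path length, up to a linear term, and for the exponent of the number of shallow nodes. All results rest on an inequality of Kraft type which we derive from an identity for weighted depths.
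\end{abstract}

\maketitle

\section{Introduction}

A binary search tree is grown from a list of distinct keys by placing the first key at the root and passing each later key down to the left or right subtree, according to whether it is smaller or larger. The cost of operations on the tree depends on the order of the list. With $n$ keys, the height can be anything between $\lfloor\log_2 n\rfloor$ and $n-1$.

The classical analysis takes the order to be uniformly random. In many applications, however, a key is correlated with the time at which it arrives. Heights under non-uniform orders were studied by Addario-Berry and Corsini \cite{adco} for Mallows permutations and by Corsini \cite{co} for record-biased permutations. Corsini, Dubach and F\'eray \cite{cdf} considered independent samples from a joint distribution of time and key. They found that a large class of distributions gives the same height as the uniform order, to first order, and that others give taller trees. They conjectured that no distribution gives shorter trees.

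In this note we prove that conjecture. Our starting point is the treatment of weighted depths by Aguech, Amri and Sulzbach \cite{aas}, in a model introduced in \cite{alm}. Building on Devroye and Neininger \cite{dene}, they write the total weight on the path to a node as a weighted sum of ancestor indicators. They split this sum into the contributions of smaller and larger keys, which are independent for the last inserted node given its rank. After Poissonization, this independence holds for every joint distribution of time and key. We use it with two new choices of weights. Exponential weights lead to an inequality for the generating functions of depths which holds for all distributions. Weights with values zero and one then allow us to discard the rare, very deep paths that might dominate these generating functions.

\section{Preliminaries}

The root has depth zero, the height is the largest depth of a node, and the path length is the sum of all depths. The vacant positions for children are called \emph{external nodes}. A \emph{vertex} is either a node or an external node, and the empty tree has one vertex. Logarithms without a subscript are natural.

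\subsection{The permutation model}
Let $H_n$ and $P_n$ be the height and the path length of the tree on $n$ keys, and let $V_n(d)$ be the number of its nodes of depth at most $d$. Put
\[
\alpha(c)=c\log(2e/c)-1,\qquad c>0,
\]
and let $c^*=4.31\ldots$ be the larger zero of $\alpha$. The minimum of $2z-1-c\log z$ over $z>0$ equals $\alpha(c)$, so
\begin{equation}\label{tangent}
2z-1\ge c^*\log z,\qquad z>0.
\end{equation}
For a uniformly random order, Devroye \cite{dev} proved that $H_n/\log n\to c^*$ in probability and in mean. The second order term is due to Reed \cite{reed} and Drmota \cite{drm}. In the same model, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{classical}
\E{P_n}=2n\log n+(2\gamma-4)n+o(n),\qquad \E{V_n(c\log n)}=n^{\alpha(c)+o(1)},
\end{equation}
the latter for $1\le c<2$. See \cite{mah}, and \cite{cdj} for the study of depths through their generating function.

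\subsection{The permuton model}
A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals \cite{hop}. We call the first coordinate of a point its \emph{time} and the second its \emph{key}. In the \emph{permuton model}, we draw $n$ independent points from $\mu$ and insert their keys in order of increasing time. We keep the notation $H_n,P_n,V_n$. Only the relative orders of the coordinates matter, so this model covers every distribution with continuous marginals. Lebesgue measure gives the permutation model.

By \cite[Theorem 1.1]{cdf}, $H_n/\log n\to c^*$ in probability if $\mu$ has a bounded density which is continuous and positive near the edge $\{0\}\times[0,1]$. The conjecture in \cite{cdf} states that, for every permuton and every $\varepsilon>0$,
\begin{equation}\label{conj}
\Prob{H_n<(c^*-\varepsilon)\log n}\to0.
\end{equation}
It is verified there under a regularity assumption near a point of that edge, which permits a comparison with the permutation model. For general $\mu$, we know of no earlier lower bound with a constant above the trivial $1/\log 2=1.44\ldots$

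\subsection{The Poisson model and weighted depths}\label{sec:poisson}
An \emph{intensity} is a bounded measurable function $\lambda\ge0$ on $[0,1]^2$. The \emph{mass} of a set is the integral of $\lambda$ over it, and $m$ denotes the total mass. In the \emph{Poisson model}, the tree is built from a Poisson process $\Pi$ with intensity $\lambda$. We write $P$ for its path length and $h$ for the largest depth of a vertex. For a non-empty tree, $h$ is the height plus one.

Let $\xi=(t,x)\in[0,1]^2$. A point $(u,y)\in\Pi$ is an \emph{ancestor} of $\xi$ if $u<t$ and no point of $\Pi$ with time less than $u$ has its key strictly between $x$ and $y$. These are the proper ancestors of $\xi$ in the tree built from $\Pi\cup\{\xi\}$. Given weights $w$, the \emph{weighted depth} of $\xi$ is
\begin{equation}\label{wd}
\sum_{\eta\in\Pi}w(\eta)\I{\{\eta\text{ is an ancestor of }\xi\}}.
\end{equation}
In \cite{aas}, the weight of a point is its key, and $\xi$ itself is included in the sum. For $w=1$ we obtain the depth $D(\xi)=R_-(\xi)+R_+(\xi)$, where $R_-$ counts the \emph{left} ancestors ($y<x$) and $R_+$ counts the \emph{right} ancestors ($y>x$). For fixed $\xi$, these two variables depend on disjoint parts of $\Pi$ and are therefore independent.

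We will use the Mecke formula \cite[Theorem 4.1]{lape}: for measurable $f\ge0$,
\[
\mathbf E\Big[\sum_{\xi\in\Pi}f(\xi,\Pi\setminus\{\xi\})\Big]=\int\E{f(\xi,\Pi)}\lambda(\xi)\,d\xi.
\]

Each vertex $v$ has a rectangle, whose mass we denote by $m_v$. The rectangle of the root is the whole square. If the rectangle $(u,1]\times(a,b)$ of $v$ contains no point of $\Pi$, then $v$ is external. Otherwise $v$ stores the earliest point $(t,x)$ in it, and its children have the rectangles $(t,1]\times(a,x)$ and $(t,1]\times(x,b)$. Given its earliest point, a Poisson process is still Poisson at later times. By induction on $l$ we obtain the following branching property.

\begin{itemize}
\item[\textbf{B}:] Given the points stored at depths less than $l$, the subtrees at the vertices $v$ of depth $l$ are independent. After an affine change of coordinates, each follows a Poisson model of total mass $m_v$.
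\end{itemize}

Let $\Delta_v$ be $m_v$ minus the masses of the children of $v$, if there are any. This is the mass of the part of the rectangle of $v$ which precedes all points in it. Under the conditioning in \textbf{B}, the event $\{\Delta_v>a\}$ thus has probability at most $e^{-a}$.

\section{Main results}

Theorems \ref{thm_height} and \ref{thm_depth} concern the permuton model. Both are deduced from Theorem \ref{thm_kraft}, which concerns the Poisson model.

\subsection{Results in the permuton model}
Our first theorem proves \eqref{conj}. It also allows the permuton to depend on $n$.

\begin{theorem}[Height]\label{thm_height}
For every $\varepsilon>0$ there exist $\delta>0$ and $n_0$ such that, for all $n\ge n_0$ and all permutons,
\[
\Prob{H_n<(c^*-\varepsilon)\log n}\le\exp(-n^\delta).
\]
\end{theorem}

The next theorem should be compared with \eqref{classical}. Note that $4-2\gamma=2.84\ldots$ and $2+2\log2=3.38\ldots$

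\begin{theorem}[Path length and shallow nodes]\label{thm_depth}
Uniformly over all permutons,
\begin{equation}\label{path}
\E{P_n}\ge2n\log n-(2+2\log2)n-O(\log^2n),
\end{equation}
and, for every fixed $1\le c<2$,
\begin{equation}\label{shallow}
\E{V_n(c\log n)}\le n^{\alpha(c)+o(1)}.
\end{equation}
In particular, for every $\varepsilon>0$, a uniformly chosen node has depth at least $(2-\varepsilon)\log n$ with probability tending to one.
\end{theorem}

\subsection{Results in the Poisson model}
In any binary tree, the sum of $e^{-a\cdot\mathrm{depth}}$ over the nodes is bounded by a constant if $a>\log2$. This is a form of Kraft's inequality. For Poisson samples, a stronger inequality holds.

\begin{theorem}[An inequality of Kraft type]\label{thm_kraft}
Let $z>0$, and let $p>0$ or $p\le-1$. If $2p(z-1)>1$, then, for every intensity $\lambda$,
\[
\int_{[0,1]^2}\left(\E{z^{D(\xi)}}\right)^{-p}\lambda(\xi)\,d\xi\le\frac{2+1/p}{2p(z-1)-1}.
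\]
\end{theorem}

The condition $2p(z-1)>1$ cannot be relaxed. Indeed, for constant intensity $m$, the quantity $\E{z^{D(t,x)}}$ is of order $(mt)^{2(z-1)}$ when $mt\ge1$ and $1/4\le x\le3/4$.

\medskip\textbf{Conclusions.}
Together with the results for the permutation model, our theorems give
\[
\inf_\mu\E{H_n}=(c^*+o(1))\log n,\qquad \inf_\mu\E{P_n}=2n\log n+O(n),
\]
and show that the exponent in \eqref{shallow} is optimal. Dependence between keys and arrival times can make the tree much worse, but it cannot improve any of these quantities to first order.

\subsection{Further results and remarks}\label{sec:remarks}\hfill\\

\textbf{Model comparison.}
It suffices to prove Theorems \ref{thm_height} and \ref{thm_depth} for permutons with a bounded density, provided that the bounds do not depend on the density. Indeed, averaging $\mu$ over the squares of finer and finer grids gives such permutons, and they converge weakly to $\mu$. The shape of the tree is locally constant on the set of samples without ties, which has full $\mu^{\otimes n}$-measure. So, for fixed $n$, the law of the shape converges too. If $\mu$ has a bounded density $f$, the permuton model is the Poisson model with intensity $nf$ conditioned on $|\Pi|=n$.

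\medskip\textbf{No stochastic domination.}
The permutation model is not optimal for every $n$. Let the key $x$ be uniform and let its time be $|2x-1|$. Among three points, the earliest has the median key exactly when the other two keys lie on opposite sides of $1/2$. Hence $\Prob{H_3=1}=1/2$, against $1/3$ in the permutation model.

\medskip\textbf{Treaps and subsamples.}
Reading times as priorities, our tree is a treap \cite{sear}. The theorems therefore apply to treaps on independent uniform keys whose priorities are computed by any fixed measurable hash function, as long as ties have probability zero.

Theorem \ref{thm_height} also holds, with the bound doubled, for a uniformly chosen subsequence of length $n$ of an arbitrary list of $M\ge n^2$ distinct keys. To see this, represent the list by a permuton spread over $M$ squares of side $1/M$. Then condition on the $n$ points falling into different squares, an event of probability at least $1/2$.

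\medskip\textbf{Open questions.}
We do not determine the best linear term in \eqref{path}. Nor do we know whether a permuton can improve on the second order term of the height found in \cite{reed,drm}.

\medskip\textbf{Outline.}
Theorem \ref{thm_kraft} is proved in Section \ref{sec:kraft} and Theorem \ref{thm_depth} in Section \ref{sec:depth}. Section \ref{sec:height} contains the proof of Theorem \ref{thm_height}.

\section{Proofs}

\subsection{The inequality of Kraft type}\label{sec:kraft}
Fix an intensity $\lambda$ and $z>0$, and put $s=z-1$. Let
\[
\psi_\pm(t,x)=\E{z^{R_\pm(t,x)}},\qquad \Lambda_t(x,y)=\int_x^y\int_0^t\lambda(u,v)\,du\,dv\quad(x\le y).
\]
By independence, $\E{z^{D(\xi)}}=\psi_-(\xi)\psi_+(\xi)$. Since $0\le R_\pm\le|\Pi|$, the functions $\psi_\pm$ lie between $1$ and $e^{sm}$.

\begin{lemma}\label{lem_eq}
For all $(t,x)\in[0,1]^2$,
\begin{align}
\psi_+(t,x)&=1+s\int_0^t\int_x^1e^{-\Lambda_u(x,y)}\psi_+(u,y)\lambda(u,y)\,dy\,du,\label{time}\\
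\psi_+(t,x)&=e^{-\Lambda_t(x,1)}+z\int_0^t\int_x^1e^{-\Lambda_t(x,y)}\psi_+(u,y)\lambda(u,y)\,dy\,du,\label{right}\\
\psi_-(t,x)&=e^{-\Lambda_t(0,x)}+z\int_0^t\int_0^xe^{-\Lambda_t(y,x)}\psi_-(u,y)\lambda(u,y)\,dy\,du.\label{left}
\end{align}
\end{lemma}

\begin{proof}
If $\eta$ is a right ancestor of $\xi=(t,x)$, then the right ancestors of $\eta$ are exactly the right ancestors of $\xi$ which are earlier than $\eta$. So $R_+(\eta)$ takes each of the values $0,\ldots,R_+(\xi)-1$ once as $\eta$ runs through the right ancestors of $\xi$. Summing the geometric series expresses $z^{R_+(\xi)}$ through a weighted depth:
\[
z^{R_+(\xi)}=1+s\sum_{\eta\in\Pi}z^{R_+(\eta)}\I{\{\eta\text{ is a right ancestor of }\xi\}}.
\]
A point $\eta=(u,y)$ with $u<t$ and $y>x$ is an ancestor of $\xi$ if and only if $[0,u)\times(x,y)$ contains no point of $\Pi$. This event has probability $e^{-\Lambda_u(x,y)}$ and is independent of $R_+(u,y)$. The Mecke formula gives \eqref{time}.

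If $[0,t)\times(x,1]$ contains no point of $\Pi$, then $R_+(\xi)=0$. Otherwise, the point $\eta$ with the smallest key in this set is the latest right ancestor of $\xi$, and $R_+(\xi)=1+R_+(\eta)$. The Mecke formula now gives \eqref{right}. Equation \eqref{left} is its mirror image.
\end{proof}

For a real number $p$, put $g=\psi_+^{1+p}\psi_-^{-p}$ and
\[
I=\int(\psi_-\psi_+)^{-p}\lambda,\qquad Q=\int_0^1\int_0^1\frac{g(u,y)}{\psi_+(1,y)^{1+2p}}\,\lambda(u,y)\,dy\,du.
\]
Both integrals are finite and non-negative.

\begin{lemma}\label{lem_main}
Let $p>0$ or $p\le-1$, and suppose that $2sp\ge1$. Then
\begin{equation}\label{main}
I\le\frac1{sp}+\frac{z}{s(1+2p)}\,(I-Q).
\end{equation}
\end{lemma}

\begin{proof}
Note that $sp>0$ and $s(1+2p)\ge z>0$. Fix $(t,x)$. We first write $\psi_-(t,x)$ and $1/\psi_+(t,x)$ as integrals with respect to the same measure.

Let $\nu$ have density $ze^{-\Lambda_t(y,x)}\lambda(u,y)$ at $(u,y)\in[0,t]\times[0,x]$, and an atom of size $e^{-\Lambda_t(0,x)}$ at an additional point $\partial$. Define positive functions $A$ and $B$ by
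\[
A(u,y)=\frac{\psi_+(u,y)}{\psi_+(t,y)^2},\quad A(\partial)=\frac1{\psi_+(t,0)},\quad B(u,y)=\psi_-(u,y),\quad B(\partial)=1.
\]
Equation \eqref{left} says that $\int B\,d\nu=\psi_-(t,x)$. By \eqref{right}, the function $F(y)=e^{-\Lambda_t(0,y)}\psi_+(t,y)$ is Lipschitz, and for almost every $y$,
\[
F'(y)=-ze^{-\Lambda_t(0,y)}\int_0^t\psi_+(u,y)\lambda(u,y)\,du.
\]
Multiplying the identity $1/F(x)=1/F(0)-\int_0^xF'/F^2$ by $e^{-\Lambda_t(0,x)}$ shows that $\int A\,d\nu=1/\psi_+(t,x)$.

The function $a\mapsto a^{1+p}$ is convex on $(0,\infty)$. Jensen's inequality for $A/B$, under the probability measure proportional to $B\,d\nu$, gives
\[
\int A^{1+p}B^{-p}\,d\nu\ge\Big(\int A\,d\nu\Big)^{1+p}\Big(\int B\,d\nu\Big)^{-p}.
\]
After multiplication by $\psi_+(t,x)$, this reads
\begin{align*}
(\psi_-\psi_+)(t,x)^{-p}\le{}&\frac{e^{-\Lambda_t(0,x)}\psi_+(t,x)}{\psi_+(t,0)^{1+p}}\\
&+z\int_0^t\int_0^x\frac{e^{-\Lambda_t(y,x)}\psi_+(t,x)}{\psi_+(t,y)^{2+2p}}\,g(u,y)\lambda(u,y)\,dy\,du.
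\end{align*}
We integrate this inequality against $\lambda(t,x)\,dx\,dt$. By \eqref{time}, for every $y$ the function $t\mapsto\psi_+(t,y)$ is Lipschitz, and for almost every $t$,
\[
\int_y^1e^{-\Lambda_t(y,x)}\psi_+(t,x)\lambda(t,x)\,dx=\frac1s\,\partial_t\psi_+(t,y).
\]
Fubini's theorem therefore yields
\[
I\le\int_0^1\frac{\partial_t\psi_+(t,0)}{s\,\psi_+(t,0)^{1+p}}\,dt
+z\int_0^1\!\!\int_0^1g(u,y)\lambda(u,y)\int_u^1\frac{\partial_t\psi_+(t,y)}{s\,\psi_+(t,y)^{2+2p}}\,dt\,dy\,du.
\]
The first term equals $(1-\psi_+(1,0)^{-p})/(sp)\le1/(sp)$. The innermost integral in the second term equals
\[
\frac{\psi_+(u,y)^{-1-2p}-\psi_+(1,y)^{-1-2p}}{s(1+2p)}.
\]
Since $g\psi_+^{-1-2p}=(\psi_-\psi_+)^{-p}$, we obtain \eqref{main}.
\end{proof}

\textbf{Proof of Theorem \ref{thm_kraft}.}
Drop $Q$ from \eqref{main} and solve for $I$, using $s(1+2p)-z=2sp-1>0$. \qed

\subsection{Path length and shallow nodes}\label{sec:depth}
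We prove Theorem \ref{thm_depth}. By Section \ref{sec:remarks}, we may assume that $\mu$ has a bounded density $f$.

\subsubsection{Proof of \eqref{path}}
We begin in a Poisson model of mass $m>0$. For $s>0$ and $p=1/(2s)$, inequality \eqref{main} becomes $Q\le2$. Jensen's inequality for the logarithm then gives
\[
\int_0^1\int_0^1\log\left(\frac{\psi_+(1,y)^{1+2p}}{g(u,y)}\right)\lambda(u,y)\,dy\,du\ge m\log\frac m2.
\]
Let $s\downarrow0$. We have $0\le s^{-1}\log\psi_\pm\le m$ and $s^{-1}\log\psi_\pm\to\E{R_\pm}$. So the logarithm in the integrand converges boundedly to
\[
\tfrac12\E{D(u,y)}+\E{R_+(1,y)-R_+(u,y)}.
\]
By the Mecke formula,
\[
\tfrac12\E{P}+\mathbf E\Big[\sum_{(u,y)\in\Pi}\big(R_+(1,y)-R_+(u,y)\big)\Big]\ge m\log\frac m2.
\]
A point $(u',y')\in\Pi$ contributes to the summand for $(u,y)$ only if $y$ is the largest key below $y'$ among the points earlier than $u'$. Each point thus contributes at most once, and the sum is at most $|\Pi|$. Hence
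\begin{equation}\label{poipath}
\E{P}\ge2m\log m-(2+2\log2)m.
\end{equation}

Let $(t_1,x_1)$ and $(t_2,x_2)$ be independent with law $\mu$. Let $X$ be the $\mu$-measure of the set of points with time less than $t_1$ and key between $x_1$ and $x_2$. With $P$ referring to the intensity $mf$, counting pairs of ancestor and descendant gives
\[
\E{P_n}=n(n-1)\E{\I{\{t_1<t_2\}}(1-X)^{n-2}},\qquad\E{P}=m^2\,\E{\I{\{t_1<t_2\}}e^{-mX}}.
\]
Take $a=2n^{-1}\log n$ and $m=n/(1-a)$. If $X\le a$, then $(1-X)^{n-2}\ge e^{-mX}$. If $X>a$, then $e^{-mX}\le n^{-2}$. Thus $\E{P_n}\ge n(n-1)m^{-2}\E{P}-1$. Since $m=n+O(\log n)$, the bound \eqref{path} follows from \eqref{poipath}.

\subsubsection{Proof of \eqref{shallow}}
Let $d=c\log n$, and let $V$ be the number of nodes of depth at most $d$ in the Poisson model with intensity $nf$. Fix $0<\beta<2-c$. Theorem \ref{thm_kraft} applies with $z=c/2$ and $p=-1/\beta\le-1$. By Markov's inequality, the Mecke formula and H\"older's inequality,
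\begin{equation}\label{poishallow}
\E{V}\le z^{-d}\int\E{z^{D(\xi)}}nf(\xi)\,d\xi\le z^{-d}I^\beta n^{1-\beta}\le Cn^{1-\beta-c\log(c/2)},
\end{equation}
where $C$ depends only on $c$ and $\beta$. The exponent tends to $\alpha(c)$ as $\beta\uparrow2-c$.

A sample of size $j\le n$ is obtained from one of size $n$ by discarding $n-j$ uniformly chosen points. If a node and all its ancestors are retained, its depth is unchanged. Hence
\[
\E{V_j(d)}\ge\Big(1-\frac{(d+1)(n-j)}n\Big)\E{V_n(d)}.
\]
The probability that $n-n^{2/3}\le|\Pi|\le n$ tends to $1/2$. So $\E{V_n(d)}\le3\E{V}$ for all large $n$, uniformly in $f$, and \eqref{shallow} follows from \eqref{poishallow}. The last assertion of the theorem holds because $\alpha(c)<1$ for $c<2$. \qed

\subsection{The height}\label{sec:height}
For $z>1$, Theorem \ref{thm_kraft} shows that $\E{z^{D(\xi)}}$ is large for most $\xi$. This alone does not bound the typical height, because the expectation could come from very unlikely events. We first obtain a version involving only boundedly many levels. We then iterate it to find deep vertices with a probability that is not too small. Finally, we amplify this probability.

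\subsubsection{Truncation by a weighted depth}
For an integer $N\ge2$, call a vertex $v$ \emph{heavy} if $m_v\ge m/(2N)$. Ancestors of heavy vertices are heavy. Let $Z_l$ be the number of heavy vertices of depth $l$. Their rectangles are disjoint, so $Z_l\le2N$.

\begin{proposition}\label{prop_block}
Let $0<\delta\le1$. For every sufficiently large $N$ there is an integer $k$ with the following property. For every intensity of mass $m\ge2N$ and every $z\in[1,10]$, there is $l\in\{0,\ldots,k\}$ such that
\begin{equation}\label{block}
(ze^\delta)^l\,\E{Z_l}\ge6N^{2z-1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $z_i=ze^{i\delta/4}$ for $1\le i\le4$, so that $1<z_i<30$. Below, $c_1$ and $c_2$ are positive constants depending only on $\delta$. Choose $K_N,K_{N-1},\ldots,K_1\ge1$, in this order, such that
\begin{equation}\label{Ki}
\exp(30M_i-\delta K_i/14)\le\frac1N,\qquad\text{where } M_i=N\sum_{j=i+1}^NK_j.
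\end{equation}
These numbers, and $M_0=N\sum_{j=1}^N K_j$, depend only on $N$ and $\delta$.

\medskip\emph{Step 1: the weights.}
Partition the key axis into intervals $J_1,\ldots,J_N$ such that each \emph{strip} $[0,1]\times J_j$ has mass $m/N\ge2$. Let $t_j$ be the first time at which $[0,t_j]\times J_j$ has mass one. The set $S=\bigcup_j[0,t_j]\times J_j$ has mass $N$.

We close strips by a deterministic rule. At time $\tau_0=0$, all strips are open. For $i=1,\ldots,N$, let $\tau_i$ be the first time at which some open strip has gained mass $K_i$ since $\tau_{i-1}$, and close one such strip at time $\tau_i$. If there is no such time, stop. Let $G$ consist of each closed strip up to its closing time, together with all strips that are never closed. Then $S\subset G$, and the part of $G$ after time $\tau_i$ has mass at most $M_i$, for every $i\ge0$ for which $\tau_i$ is defined.

Let $W(\xi)$ be the weighted depth \eqref{wd} with $w=\I{G}$. With $Y=|\Pi\cap G|$, we have
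\begin{equation}\label{Wbound}
W(\xi)\le\min\{D(\xi),Y\},
\end{equation}
and $Y$ is Poisson with mean at most $M_0$. Let $D'(\xi)$ be the depth of $\xi$ with respect to the Poisson process $\Pi'=\Pi\cap G$.

\medskip\emph{Step 2: comparison of $D'$ and $W$.}
We claim that, for $\xi=(t,x)\in S$,
\begin{equation}\label{compare}
\E{z_1^{D'(\xi)}}\le2\,\E{z_2^{W(\xi)}}.
\end{equation}
Let $E_i$ be the event that the strip closed at time $\tau_i$ contains no point of $\Pi'$. Then $\Prob{E_i}\le e^{-K_i}$.

Suppose that $(u,y)\in\Pi'$ is an ancestor of $\xi$ with respect to $\Pi'$ but not with respect to $\Pi$. Then some $(u',y')\in\Pi\setminus G$ has $u'<u$ and $y'$ between $x$ and $y$. The strip of this point was closed at some time $\tau_i<u'$. Both $(u,y)$ and $\xi$ belong to $G$ and are later than $\tau_i$, so neither lies in this strip. The strip therefore lies entirely between $x$ and $y$. Any point of $\Pi'$ in it would be earlier than $u$, contradicting the choice of $(u,y)$. So $E_i$ occurs for some $i$ with $\tau_i<u$.

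It follows that $D'(\xi)\le W(\xi)$ if no $E_i$ occurs. If $i$ is the least index for which $E_i$ occurs, then $D'(\xi)\le W_i+Y_i$. Here $W_i\le W(\xi)$ is the contribution to $W(\xi)$ of the points with time at most $\tau_i$, and $Y_i$ is the number of points of $\Pi'$ after time $\tau_i$. Both $W_i$ and $E_i$ are determined by $\Pi$ up to time $\tau_i$, so they are jointly independent of $Y_i$. Hence
\[
\E{z_1^{D'(\xi)}}\le\E{z_1^{W(\xi)}}+\sum_ie^{30M_i}\,\E{z_1^{W(\xi)}\I{E_i}}.
\]
Let $\theta=\log z_1/\log z_2$. Then $1-\theta=\delta/(4\log z_2)\ge\delta/14$, and H\"older's inequality gives
\[
\E{z_1^{W(\xi)}\I{E_i}}\le\left(\E{z_2^{W(\xi)}}\right)^\theta\Prob{E_i}^{1-\theta}\le\E{z_2^{W(\xi)}}e^{-\delta K_i/14}.
\]
Now \eqref{compare} follows from \eqref{Ki}.

\medskip\emph{Step 3: application of Theorem \ref{thm_kraft}.}
Let $\sigma=e^{\delta/4}-1$ and define $p>0$ by $1/p=2(z-1)+\sigma$. Then $1/p\le19$ and $2p(z_1-1)-1\ge p\sigma$. We apply Theorem \ref{thm_kraft} to the intensity $\lambda\I{G}$ with parameters $z_1$ and $p$. It bounds the integral of $(\mathbf E[z_1^{D'(\xi)}])^{-p}\lambda(\xi)$ over $S$ by a constant depending only on $\delta$. Since $S$ has mass $N$, Jensen's inequality and \eqref{compare} give
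\begin{equation}\label{lower1}
\int_S\E{z_2^{W(\xi)}}\lambda(\xi)\,d\xi\ge c_1N^{1+1/p}=c_1N^{2z-1+\sigma}.
\end{equation}

Fix $\xi\in S$, and let $U$ be the number of points of $\Pi$ in the strip of $\xi$ which are earlier than $\xi$. This is a Poisson variable with mean at most one. Let $W^\circ$ be the value of $W(\xi)$ after all points in this strip have been removed. Then $W^\circ$ is independent of $U$, and $W(\xi)\le W^\circ+U$, with equality if $U=0$. Therefore
\[
\E{z_2^{W(\xi)}}\le e^{29}\,\E{z_2^{W^\circ}}\le e^{30}\,\E{z_2^{W(\xi)}\I{\{U=0\}}}.
\]
Let $\Gamma$ be the set of points of $\Pi\cap S$ which are the earliest in their strips. By \eqref{lower1} and the Mecke formula,
\begin{equation}\label{lower2}
\mathbf E\Big[\sum_{\xi\in\Gamma}z_2^{W(\xi)}\Big]\ge c_2N^{2z-1+\sigma}.
\end{equation}

\emph{Step 4: counting heavy vertices.}
Let $\xi\in\Gamma$ lie in the $j$th strip. All its ancestors are earlier than $t_j$ and lie outside this strip. Up to a null set, the rectangle of the node storing $\xi$ thus contains $(t_j,1]\times J_j$, which has mass $m/N-1\ge m/(2N)$. So the points of $\Gamma$ are stored in distinct heavy nodes, and $|\Gamma|\le N$. If one of these nodes has depth at least $k$, then $Z_k\ge1$. By \eqref{Wbound}, for every $k\ge1$,
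\[
\sum_{\xi\in\Gamma}z_2^{W(\xi)}\le\sum_{l<k}z_2^lZ_l+Nz_2^kZ_k+N\,30^Y\I{\{Y>k\}}.
\]
Choose $k$ so large that $N\le e^{\delta k/4}$ and that the last term has mean at most one. Since $Y$ is Poisson with mean at most $M_0$, this choice can be made depending only on $N$ and $\delta$. With \eqref{lower2}, we obtain
\[
c_2N^{2z-1+\sigma}-1\le\sum_{l\le k}z_3^l\,\E{Z_l}\le\frac1{1-e^{-\delta/4}}\max_{l\le k}z_4^l\,\E{Z_l}.
\]
As $\sigma>0$, this implies \eqref{block} once $N$ is large in terms of $\delta$.
\end{proof}

\subsubsection{Iteration}
As in \cite{dev}, we follow heavy vertices through successive blocks of levels. In our setting, however, the law of a block changes from vertex to vertex. Moreover, \eqref{block} may hold because there are many shallow heavy vertices, or because there are a few deep ones. We balance these possibilities by choosing $z$ according to the depth still to be gained. This device is in the spirit of Blackwell's approachability theorem \cite{bla}.

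\begin{proposition}\label{prop_poly}
Let $0<\delta\le1$. For all sufficiently large $b$ and every intensity of mass at least $b$,
\[
\Prob{h\ge(c^*-\delta)\log b}\ge b^{-5\delta}.
\]
\end{proposition}

\begin{proof}
Take $N$ and $k$ as in Proposition \ref{prop_block}, with $N$ so large that $L:=c^*\log N$ exceeds $(c^*-\delta)\log(2N)$. Let $\phi\ge0$ be a continuously differentiable function on $\mathbb R$ such that
\begin{itemize}
\item $0\le\phi'\le\log10$ everywhere, and $\phi'=\log10$ on $[-L,\infty)$;
\item $\phi'$ is Lipschitz with constant $(k+L)^{-2}$.
\end{itemize}
For example, let $\phi$ vanish far to the left, and let $\phi'$ rise linearly to $\log 10$ over a long interval ending at $-L$. For integers $r\ge0$ and real $d\in[-k,rL]$, put
\[
\pi_r(d)=\frac1{2N}\exp\big(-\delta(d+k)-\phi(d-rL)\big)\le\frac1{2N}.
\]
We show by induction on $r$ that every intensity of mass at least $(2N)^r$ satisfies
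\begin{equation}\label{induction}
\Prob{h\ge d}\ge\pi_r(d),\qquad-k\le d\le rL.
\end{equation}
For $d\le0$ the left-hand side is one. This settles the case $r=0$.

Let $r\ge1$ and $0<d\le rL$. Put $x=d-rL\le0$ and $z=e^{\phi'(x)}\in[1,10]$, and choose $l\le k$ satisfying \eqref{block}. We first check that
\[
-k\le d-l\le(r-1)L.
\]
The first inequality is clear. The second is equivalent to $l\ge x+L$, which is trivial if $x\le-L$. If $x>-L$, then $z=10$. In that case, \eqref{block} and $Z_l\le2N$ give $(10e)^l\ge N^{18}$, so $l\ge5\log N\ge L\ge x+L$.

Every heavy vertex has mass at least $(2N)^{r-1}$. Write $\pi'=\pi_{r-1}(d-l)$. By \textbf{B}, the induction hypothesis and the bound $Z_l\pi'\le1$,
\[
\Prob{h\ge d}\ge\E{1-(1-\pi')^{Z_l}}\ge\E{1-e^{-Z_l\pi'}}\ge\tfrac12\E{Z_l}\pi'.
\]
The Lipschitz condition implies $\phi(x+L-l)\le\phi(x)+(L-l)\log z+1$. Hence
\[
\pi'\ge e^{-1}(ze^\delta)^lz^{-L}\pi_r(d).
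\]
Combining the last two displays with \eqref{block} and \eqref{tangent}, we find
\[
\Prob{h\ge d}\ge\frac3e\,N^{2z-1-c^*\log z}\,\pi_r(d)\ge\pi_r(d).
\]
This proves \eqref{induction}.

Finally, take $r=\lfloor\log b/\log(2N)\rfloor$ and $d=rL$. For large $b$, we have $(c^*-\delta)\log b\le d\le c^*\log b$. Therefore
\[
\pi_r(d)\ge\frac{e^{-\delta k-\phi(0)}}{2N}\,b^{-c^*\delta},
\]
which exceeds $b^{-5\delta}$ for large $b$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_height}}
Choose $0<\delta<1/10$ with $(c^*-\delta)(1-7\delta)>c^*-\varepsilon$. Consider a Poisson model of mass $n$, and put
\[
b=n^{1-7\delta},\qquad d=(c^*-\delta)\log b.
\]
Throughout, $n$ is large in terms of $\delta$. Call a vertex $v$ \emph{big} if $m_v\ge b$. We show that a tree with $h<d$ must have many big vertices on one level, and then apply Proposition \ref{prop_poly} to each of them.

There are at most $5\log n$ levels $l<d$, and each contains at most $n$ big vertices. Let $\mathcal E$ be the event that $\Delta_v\le b$ for all big vertices on these levels. By the tail bound in Section \ref{sec:poisson},
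\[
\Prob{\mathcal E^c}\le5ne^{-b}\log n.
\]
Suppose that $\mathcal E$ occurs and that $h<d$. The big vertices form a subtree containing the root. The total mass $n$ equals the sum of $\Delta_v$ over the big vertices, plus the masses of those children of big vertices which are not big. Each big vertex accounts for at most $3b$ in this sum. So there are at least $n/(3b)$ big vertices, and some level $l<d$ contains at least
\[
q=\frac{n^{7\delta}}{15\log n}
\]
of them.

Fix $l<d$. By \textbf{B} and Proposition \ref{prop_poly}, the probability that level $l$ contains at least $q$ big vertices and yet $h<d$ is at most $\exp(-qb^{-5\delta})$. Summing over $l$, and using $n^{3\delta}\le b\le n$, we obtain
\begin{equation}\label{poiheight}
\Prob{h<d}\le5\log n\left(n\exp(-n^{3\delta})+\exp\Big(-\frac{n^{2\delta}}{15\log n}\Big)\right).
\end{equation}

Now let $\mu$ be a permuton with bounded density $f$, and take the intensity $nf$. The event $\{|\Pi|=n\}$ has probability at least $1/(e\sqrt n)$. Conditionally on it, $h$ is distributed as $H_n+1$. For large $n$ we have $(c^*-\varepsilon)\log n+1\le d$, so \eqref{poiheight} gives
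\[
\Prob{H_n<(c^*-\varepsilon)\log n}\le e\sqrt n\,\Prob{h<d}\le\exp(-n^\delta).
\]
The threshold for $n$ depends only on $\varepsilon$. By the approximation in Section \ref{sec:remarks}, the bound holds for every permuton. \qed

\end{document}
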